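\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}

\title{Triangle-factors in biased Maker--Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $b \le c\sqrt n$, for a small constant $c>0$, then in the $(1:b)$ Maker--Breaker game on the edges of $K_n$ Maker can claim a graph containing every $n$-vertex graph of maximum degree at most $2$. In particular, she can claim a triangle-factor whenever $3$ divides $n$. This is best possible up to the value of $c$, as Chv\'atal and Erd\H{o}s showed that for $b\ge 2\sqrt n$ she cannot claim even one triangle. Our result closes the $\sqrt{\log n}$ gap left by Allen, B\"ottcher, Kohayakawa, Naves and Person, and determines the order of the threshold bias of the $K_r$-factor game for $r=3$, the case left open by Liebenau and Nenadov.
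\end{abstract}

\section{Introduction}

Let $F$ be a graph with at most $n$ vertices. In the \emph{$(1:b)$ $F$-game} two players, Maker and Breaker, take turns in claiming free edges of $K_n$. Maker claims one edge per turn and Breaker claims $b$. Maker wins if, once no free edges are left, her graph contains a copy of $F$. Increasing $b$ can only help Breaker, and the largest $b$ for which Maker wins is called the \emph{threshold bias}. We are mainly interested in the case where $F$ is a \emph{$K_r$-factor}, the union of $n/r$ vertex-disjoint copies of $K_r$.

The study of threshold biases goes back to Chv\'atal and Erd\H{o}s \cite{CE}. They showed that the threshold bias has order $\sqrt n$ when $F$ is a triangle, and in particular that Breaker can prevent all triangles if $b \ge 2\sqrt n$ (see \cite{GlS} for a better constant). Bednarska and {\L}uczak \cite{BL} found the order of the threshold bias for every fixed graph $F$. Among spanning structures, Gebauer and Szab\'o \cite{GS} proved that the threshold bias for building a connected graph is $(1+o(1))n/\ln n$, and Krivelevich \cite{Kham} proved the same for a Hamilton cycle. Neither of these structures contains a short cycle. How large a bias can Maker withstand if every vertex has to lie in a triangle?

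Allen, B\"ottcher, Kohayakawa, Naves and Person \cite{ABKNP} showed that for $b\le c(n/\log n)^{1/\Delta}$ Maker can claim a graph which contains all $n$-vertex graphs of maximum degree at most $\Delta$. This determines the threshold bias of the $K_3$-factor and $K_4$-factor games up to a logarithmic factor. Liebenau and Nenadov \cite{LN} then proved that for every $r \ge 4$ the threshold bias of the $K_r$-factor game has order $n^{2/(r+2)}$. The triangle does not follow this pattern, and to our knowledge the best bounds for it have remained $\Omega(\sqrt{n/\log n})$ and $O(\sqrt n)$. Our first result shows that the upper bound is the correct one.

\begin{theorem}\label{thm:triangle}
There exists $c>0$ such that if $n\in 3\mathbb N$ and $b\le c\sqrt n$ then Maker wins the $(1:b)$ triangle-factor game on $K_n$. Consequently, the threshold bias of this game is $\Theta(\sqrt n)$.
\end{theorem}

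There are two reasons why one might expect a logarithm here. First, Maker usually plays such games by claiming most edges of a random graph $G(n,p)$ with $p\approx 1/b$. But deleting a small fraction of the edges at each vertex can leave $\Omega(p^{-2})$ vertices in no triangle \cite{HLS}, and for $b=\Theta(\sqrt n)$ this is a constant fraction of all vertices. Second, Maker needs about $b$ moves to build a triangle at a given vertex, and meanwhile Breaker claims about $b^2$ edges. If she rescues endangered vertices one at a time, the box game of \cite{CE} suggests that Breaker isolates a vertex as soon as $b^2\log n\gg n$.

With some additional work we remove the logarithm from the whole case $\Delta=2$ of the theorem of Allen et al.

\begin{theorem}\label{thm:universal}
There exists $c>0$ such that if $b\le c\sqrt n$ then, in the $(1:b)$ game on $K_n$, Maker can claim a graph which contains every $n$-vertex graph of maximum degree at most $2$.
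\end{theorem}

Thus the threshold bias of the $F$-game is $\Theta(\sqrt n)$ for every such graph $F$ that contains a triangle. Analogous universality results are known for random graphs \cite{FKL} and pseudorandom graphs \cite{HKMP,Morris}.

Our approach is related to Nenadov's work on triangle-factors in pseudorandom graphs \cite{Nen}, which builds on ideas of Krivelevich \cite{Ktri}. It has two ingredients: \emph{chains} of copies of $K_4^-$, from which any one of many vertices can be removed so that the rest has a triangle-factor, and a \emph{cascade} of levels, each dealing with what the previous one leaves behind. Neither the theorem of \cite{Nen} nor its sharp form due to Morris \cite{Morris} applies to Maker's graph. They need density $\Omega(n^{-1/3})$, while Maker has density $O(n^{-1/2})$ when $b=\Theta(\sqrt n)$. From the chains we take the idea of exchanging vertices through copies of $K_4^-$. We do this in one bipartite graph, so that linearly many vertices can be exchanged at once. A system of two queues, the second dealing with the failures of the first, is what allows Maker to protect every vertex without losing a logarithm.

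Since $b\ge 1$, by decreasing $c$ we may and do assume that $n$ is large in terms of all other constants.

\section{Preliminaries}\label{sec:prelim}

We write $V=V(K_n)$ and $s=\lceil\sqrt n\,\rceil$. Subgraphs are called \emph{disjoint} if they have no common vertex.

We let Breaker start and allow him to claim any number of edges up to $b$, which only makes Maker's task harder. An edge is \emph{open} if Breaker has not claimed it, and $d_B(v)$ is the current number of his edges at $v$. Maker \emph{takes} an open edge by claiming it or, if it is already hers, by passing. With this convention she can follow $j$ strategies in rotation, each of which then faces bias $jb$, and we may imagine that play continues after the board is full. Time is measured in moves of Maker.

Some of our strategies are random, and \emph{w.h.p.}\ means with probability $1-o(1)$ against every strategy of Breaker. These strategies run for a fixed finite time, and finite games of perfect information are determined. Hence if Maker reaches a goal w.h.p., then she also has a strategy which always reaches it.

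We use the following criterion of Beck \cite{Beck}.

\begin{theorem}\label{thm:beck}
Let $\mathcal E$ be a family of sets of edges of $K_n$. If $\sum_{E\in\mathcal E}2^{-|E|/b}<1/2$ then Maker can take an edge from every $E\in\mathcal E$.
\end{theorem}

The next lemma is a standard bound for the so-called cup game (see Dietz and Sleator \cite{DS}). It plays the role of the danger function of Gebauer and Szab\'o \cite{GS}.

\begin{lemma}\label{lemma:cups}
Consider $n$ cups, all initially with load $0$. In each turn an adversary increases the loads by a total of at most $h$. Then a cup with the largest load is selected and its load is reduced by $h$, or to $0$ if it is smaller than $h$. Loads may also be decreased at any time. Then no load ever exceeds $h(2+\ln n)$.
\end{lemma}
\begin{proof}
Let $H_k=1+1/2+\dots+1/k$. We show by induction that after each turn every set $I$ of $k$ cups has average load at most $h(1+H_n-H_k)$. This is clear if the selected cup had load less than $h$, so suppose otherwise. If $I$ contains the selected cup, then the total load of $I$ has not increased in this turn. If it does not, add the selected cup to $I$. Just before the reduction the enlarged set had average load at most $h(1+H_n-H_{k+1})+h/(k+1)=h(1+H_n-H_k)$, and the added cup was the fullest one, so the same bound holds for $I$. The case $k=1$ shows that no load ever exceeds $hH_n+h$.
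\end{proof}

We apply this to \emph{queues}, which are sets of vertices that change during the game. The load of a vertex is $0$ when it joins a queue, grows by one with each edge that Breaker claims at it, and returns to $0$ when it leaves. Maker \emph{selects} vertices from a queue, and reduces their loads, as in Lemma \ref{lemma:cups}. Suppose that Breaker claims at most $h/2$ edges between consecutive selections. If a vertex $v$ in the queue has been selected $j$ times, then since it joined
\begin{equation}\label{eq:queue}
d_B(v)\text{ has grown by at most } h(j+2+\ln n).
\end{equation}

\begin{lemma}\label{lemma:expander}
For every $\gamma\in(0,1)$ there exists $c>0$ such that the following holds for $b\le c\sqrt n$. Given a set $V_0\subseteq V$ of size $\lfloor n/2\rfloor$, Maker can claim a graph in which
\begin{itemize}
\item[(G1)] for every set $A$ of $\lceil\gamma\sqrt n\,\rceil$ vertices, fewer than $\gamma n$ vertices outside $A$ have no neighbour in $A$;
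\item[(G2)] every vertex has at least $\sqrt n$ neighbours in $V_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Maker alternates between two strategies. For (G1) she needs an edge between every two disjoint sets of sizes $\lceil\gamma\sqrt n\,\rceil$ and $\lceil\gamma n\rceil$. There are at most $4^n$ such pairs and each spans at least $\gamma^2n^{3/2}$ edges of $K_n$, so Theorem \ref{thm:beck} applies with bias $2b$ if $c\le\gamma^2/6$.

For (G2) all vertices join a queue at the start, with $h=4b$. Maker selects a vertex $v$ and takes an open edge from $v$ to a vertex of $V_0$ not chosen for $v$ before. After $s$ selections $v$ leaves the queue. Until then $d_B(v)\le n/4$ by \eqref{eq:queue}, so the required edge exists.
\end{proof}

\section{The main building block: overlapping chains}

A \emph{page} of an edge is a vertex which forms a triangle with it. A chain, in the sense of \cite{Nen}, consists of disjoint edges $e_1,\dots,e_k$ and further vertices $z_0,\dots,z_k$ such that $z_{i-1}$ and $z_i$ are pages of $e_i$. Whichever $z_j$ is removed, the others can be matched to the edges, and this gives a triangle-factor of the rest.

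In other words, a chain is a path in the bipartite graph which joins each edge to its pages. We keep this whole bipartite graph instead of splitting it into paths. Changing one matching into another then amounts to shifting vertices along many disjoint chains simultaneously. The following lemma says when we have enough freedom to do so. Its conclusion resembles Montgomery's robustly matchable graphs \cite{Mont}, and its proof discards non-expanding sets as in the absorbing lemma of \cite{Nen}.

\begin{lemma}\label{lemma:flexible}
Let $\Gamma$ be a bipartite graph with parts $P$ and $R$, and let $g\in\mathbb N$. Suppose that there is an edge between any $g$ elements of $P$ and any $g$ elements of $R$. Let $R_0\subseteq R$ and suppose that $|P|,|R_0|\ge 4g$. Then there are $P'\subseteq P$ and $R'\subseteq R$ with $|P\setminus P'|<g$ and $|R\setminus R'|<g$ such that $\Gamma$ has a perfect matching between $P'$ and every set $Q$ which satisfies
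$$
R_0\cap R'\subseteq Q\subseteq R' \quad\text{and}\quad |Q|=|P'|.
$$
\end{lemma}
\begin{proof}
Start with $P'=P$ and $R'=R$. As long as it is possible, delete a set $A$ with $1\le|A|\le g$ of one of the following two kinds: $A\subseteq P'$ and $A$ has fewer than $|A|$ neighbours in $R_0\cap R'$, or $A\subseteq R'$ and $A$ has fewer than $|A|$ neighbours in $P'$.

Suppose that at some point $g$ or more elements have been deleted from one side, and consider the first such moment. If this side is $P$, then $g\le|P\setminus P'|<2g$ and $|R\setminus R'|<g$. The set $P\setminus P'$ has fewer than $2g$ neighbours in $R_0\cap R'$, and hence fewer than $3g$ in $R_0$. So $g$ elements of $R_0$ have no neighbour in $P\setminus P'$, a contradiction. If this side is $R$, then in the same way $R\setminus R'$ has fewer than $3g$ neighbours in $P$, which is again a contradiction. Thus the procedure ends with sets of the required sizes.

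Suppose that there is no perfect matching between $P'$ and $Q$. By Hall's theorem there are non-empty sets $A\subseteq P'$ and $A'\subseteq Q$ with $|A|+|A'|=|P'|+1$ and no edge between them. One of them has fewer than $g$ elements. However, $A$ has at most $|Q\setminus A'|=|A|-1$ neighbours in $R_0\cap R'$, and $A'$ has at most $|P'\setminus A|=|A'|-1$ neighbours in $P'$. So the procedure could have continued.
\end{proof}

Breaker can stop any particular vertex from becoming a page of a particular edge. The next lemma shows that he cannot stop the pages from being well distributed.

\begin{lemma}\label{lemma:books}
For every $\gamma\in(0,1)$ there exist $K,c>0$ such that the following holds for $b\le c\sqrt n$. Within her first $Kn^{3/2}$ moves Maker can w.h.p.\ claim a graph with a list of edges $e_1,\dots,e_M$, called \emph{spines}, such that for every $Y\subseteq V$ with $|Y|\ge\gamma n$:
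\begin{itemize}
\item[(B1)] some spine lies in $Y$ and has a page in $Y$;
\item[(B2)] there are fewer than $\gamma n$ indices $i$ such that $e_i$ has no page in $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $M=\lceil 80n/\gamma^2\rceil$, $K=100/\gamma^2$ and $\eta=\gamma^2/100$. Let $d$ be large in terms of $\gamma$, and let $c$ be small in terms of $\gamma$ and $d$. Maker builds the spines one after another and spends $s+1+d$ moves on each, which is at most $Kn^{3/2}$ moves in total. During this time Breaker has at most $cKn^2\le\eta^2n^2/2$ edges.

When Maker begins a new spine, call a vertex $w$ \emph{light} if $d_B(w)\le\eta n$. All but at most $\eta n$ vertices are light. Breaker claims at most $b(s+d)\le\eta n$ edges while this spine is being built, so light vertices satisfy $d_B(w)\le 2\eta n$ throughout. Maker proceeds as follows, making each choice uniformly at random among the permitted vertices.
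\begin{itemize}
\item She chooses a light vertex $u$ and sets $S=\emptyset$.
\item In each of the next $s$ moves she chooses a light vertex $w\notin S\cup\{u\}$ with $uw$ open, takes $uw$ and adds $w$ to $S$.
\item She chooses a vertex $v\notin S\cup\{u\}$ such that $uv$ is open and Breaker has at most $\gamma s/10$ edges between $v$ and $S$. She takes $uv$, which is the new spine.
\item In each of the next $d$ moves she chooses $w\in S$ with $vw$ open and takes $vw$. Repetitions are allowed. Each such $w$ is a page of $uv$.
\end{itemize}
In the first two items at most $4\eta n$ vertices are forbidden. In the third, at most $3\eta n+2\eta ns/(\gamma s/10)$ are forbidden. Both numbers are at most $\gamma n/2$. In the last item at most $\gamma s/10+db\le\gamma s/8$ vertices of $S$ are forbidden.

Fix $Y$ with $|Y|\ge\gamma n$. Given the previous play, each choice in the first three items lands in $Y$ with probability at least $\gamma/2$. So the new spine lies in $Y$ with probability at least $\gamma^2/4$. Moreover, by Chernoff's inequality $|S\cap Y|\ge\gamma s/4$ with probability at least $1-e^{-\gamma s/16}$, and in that case each choice in the last item lands in $Y$ with probability at least $\gamma/8$. Hence the new spine has no page in $Y$ with probability at most $\rho=e^{-\gamma s/16}+e^{-\gamma d/8}$.

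The number of indices $i$ with $e_i\subseteq Y$ dominates a binomial variable with mean at least $20n$, so it is less than $n$ with probability at most $e^{-2n}$. The probability that (B2) fails for $Y$ is at most $2^M\rho^{\gamma n}\le 4^{-n}$, as $d$ is large. If neither event happens then (B1) holds as well. A union bound over $Y$ finishes the proof.
\end{proof}

\section{Covering vertices under attack}

While Maker builds the spines, Breaker can isolate linearly many vertices unless she intervenes. The following lemma lets her put every endangered vertex into a triangle in time. It also lets her cover a prescribed small set.

\begin{lemma}\label{lemma:cover}
Let $0<\eps\le 2^{-80}$, $b\le\eps\sqrt n$ and $T\ge0$. Suppose that it is Maker's turn and Breaker has at most $\eps n^2-b(T+n^{3/2})$ edges. Let $L,Z\subseteq V$ be disjoint sets such that $|L|\le\eps n$, $|Z|\ge n/2$, and $d_B(v)\le n/100$ for all $v\in L\cup Z$.

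Then Maker can w.h.p.\ reach the following position on one of her turns, after at least $T$ and at most $T+n^{3/2}$ further moves: she owns at most $300\eps n$ disjoint triangles in $L\cup Z$ which cover $L$, and $d_B(v)\le n/100$ for every $v\in Z$ which they do not cover.
\end{lemma}

To cover a vertex $v$, Maker builds a star at $v$ and then makes a multiple threat, as in \cite{CE}. To avoid the box game she grows all the stars in parallel. This takes a long time, during which the leaves of a star may be attacked or used in other triangles. Choosing leaves at random, as in \cite{Kham}, ensures that only $O(\sqrt n)$ stars are spoiled in this way. Their centres pass to a second level, which is so small that it finishes before Breaker can spoil anything.

\begin{proof}[Proof of Lemma \ref{lemma:cover}]
We only consider the next $T+n^{3/2}$ moves, so Breaker always has at most $\eps n^2$ edges. Split $Z$ into sets $Z_1$ and $Z_2$ of size at least $n/4-1$. Maker keeps a family of disjoint triangles, initially empty, and we call their vertices \emph{covered}. A vertex $w\in Z$ is \emph{usable} if it is not covered and $d_B(w)\le n/100$. Once a vertex is unusable it remains so.

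\medskip\noindent\emph{The strategy.} Maker keeps two queues, both with $h=8b$. She groups her moves into \emph{steps} of two consecutive moves, and passes whenever a move is not needed. At the start of each step, every uncovered vertex $v\in L\cup Z$ which has not been in a queue before joins queue $1$ if $v\in L$ or $d_B(v)>n/100$. In odd steps she then selects a vertex from queue $1$, and in even steps from queue $2$, provided that the queue is non-empty.

Suppose that she selects $v$ from queue $i$. The first $s$ times this happens, she gives $v$ a new \emph{leaf} $w\in Z_i\setminus\{v\}$ by taking an open edge $vw$. For $i=1$ she chooses $w$ uniformly at random among all possibilities. For $i=2$ she chooses any possible $w$ which is uncovered and has $d_B(w)\le n/200$.

When $v$ is selected from queue $i$ for the $(s+1)$-st time, it leaves this queue. Let $S$ be the set of its leaves in $Z_i$ which are usable at this moment.
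\begin{itemize}
\item If $|S|\ge s/2$, she chooses a usable vertex $w\in Z_i\setminus S$ such that $vw$ is open and Breaker has at most $|S|/2$ edges between $w$ and $S$. She takes $vw$. On her next move at least $s/4-b>0$ edges $ww'$ with $w'\in S$ are open, and she takes one. The triangle $vww'$ is added to the family.
\item If $|S|<s/2$, we say that $v$ \emph{fails}. For $i=1$ the vertex $v$ then joins queue $2$.
\end{itemize}
Maker gives up if $k=\lceil\sqrt n/10\rceil$ vertices fail in queue $1$, or if any vertex fails in queue $2$. Note that a vertex which has been in a queue is never usable. Hence $w$ and $w'$ above have never been in a queue, and the triangles are disjoint.

\medskip\noindent\emph{The moves are possible.} At most $200\eps n$ vertices ever have $d_B>n/100$, and at most $400\eps n$ have $d_B>n/200$. So at most $201\eps n$ vertices ever join a queue, there are at most $201\eps n$ triangles, and at most $1000\eps n$ vertices of $Z$ are unusable. A vertex $v$ joins queue $1$ with $d_B(v)\le n/100+2b$. By \eqref{eq:queue}, as long as it is in one of the queues we have
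$$
d_B(v)\le n/100+2b+16b(s+3+\ln n)\le n/50 .
$$
It follows that there are always at least $n/5$ choices for a new leaf. Breaker has at most $|S|n/100$ edges touching $S$, so at most $n/50$ vertices have more than $|S|/2$ of his edges to $S$. Therefore at most $2n/50+1000\eps n+s<|Z_i|$ vertices of $Z_i$ are unsuitable as $w$ in the first item.

\medskip\noindent\emph{Few vertices fail in queue $1$.} Suppose that $k$ vertices fail there. Then there is a set $D$ of size at most $1000\eps n$, namely the current set of unusable vertices, which contains at least half of the leaves in $Z_1$ of each of these $k$ vertices. Fix $D$ and the $k$ vertices; there are at most $4^n$ ways to do so. Given the previous play, each leaf lands in $D$ with probability at most $q=5000\eps$. Since $ks\ge n/10$ and $4q\le2^{-60}$, the probability that $k$ vertices fail is at most
$$
4^n\,2^{ks}q^{ks/2}\le 4^n(4q)^{n/20}\le 2^{-n}.
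$$

\medskip\noindent\emph{No vertex fails in queue $2$.} Fewer than $\sqrt n/10$ vertices ever join queue $2$, so it is non-empty in at most $(s+1)\sqrt n/10\le n/5$ even steps. Thus a vertex $v$ spends at most $n$ moves in this queue, during which Breaker claims at most $bn$ edges. A leaf of $v$ in $Z_2$ had $d_B\le n/200$ when it was chosen, so at most $2bn/(n/200)=400b$ of these leaves have $d_B>n/100$ when $v$ leaves the queue. Any other unusable leaf is covered and has never been in a queue. As it lies in $Z_2$, it belongs to a triangle built for a vertex of queue $2$, and there are at most $\sqrt n/5$ such leaves. Since $400b+\sqrt n/5<s/2$, the vertex $v$ does not fail.

\medskip\noindent\emph{Stopping.} A vertex is selected in at most $402\eps n(s+1)$ steps. If some queue is non-empty at the start of a step, after the new vertices have joined, then a vertex is selected in this step or the next. So this happens for fewer than $n^{3/2}/4$ steps, and there is a step between moves $T$ and $T+n^{3/2}$ which starts with both queues empty. At that moment every vertex of $L$, and every vertex $v\in Z$ with $d_B(v)>n/100$, is covered.
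\end{proof}

\section{Proof of Theorem \ref{thm:triangle}}

Maker first builds spines while protecting all vertices with Lemma \ref{lemma:cover}. She then applies Lemma \ref{lemma:flexible} to spines among the uncovered vertices. It discards a few spines and vertices, but Breaker still has small degree at all the vertices involved, so a second application of Lemma \ref{lemma:cover} covers them. The outcome is a small set which can absorb any set of the right size.

\begin{lemma}\label{lemma:absorber}
For every sufficiently small $\gamma>0$ there exists $c>0$ such that if $b\le c\sqrt n$ then Maker can claim a graph $G$ with the following properties:
\begin{itemize}
\item[(G3)] every set of at least $\gamma n$ vertices contains a triangle;
\item[(G4)] there are a set $X\subseteq V$ and an integer $\ell\ge n/300$ with $|X|+\ell\le n/20$ such that $G[X\cup Y]$ has a triangle-factor for every $Y\subseteq V\setminus X$ of size $\ell$.
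\end{itemize}
\end{lemma}
\begin{proof}
Set $\eps=10\gamma$, $g=\lceil\gamma n\rceil$ and $m=\lfloor n/100\rfloor$, and let $K$ be given by Lemma \ref{lemma:books}. Maker alternates between the strategy of Lemma \ref{lemma:books} and that of Lemma \ref{lemma:cover}, both against bias $2b$. She applies the latter with $L=\emptyset$, $Z=V$ and $T=\lceil Kn^{3/2}\rceil$. The whole play described in this proof lasts $O(Kn^{3/2})$ moves, so for small $c$ the assumption of Lemma \ref{lemma:cover} on the number of Breaker's edges holds each time we use it.

W.h.p.\ Maker reaches a position in which (B1) and (B2) hold, she owns a family $\mathcal T_1$ of at most $300\eps n$ disjoint triangles, and $d_B(v)\le n/100$ for every $v\in V'=V\setminus V(\mathcal T_1)$. Property (G3) follows from (B1).

By repeated use of (B1), choose a set $P$ of $m$ disjoint spines in $V'$. Let $R$ consist of the other vertices of $V'$, and fix $R_0\subseteq R$ of size $\lfloor m/2\rfloor$. Let $\Gamma$ join each spine in $P$ to its pages in $R$. By (B2) we can apply Lemma \ref{lemma:flexible}, which gives sets $P'$ and $R'$. Put
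$$
L=V(P\setminus P')\cup(R\setminus R')\qquad\text{and}\qquad Z=R'\setminus R_0 .
$$
Then $|L|\le3g\le\eps n$, $|Z|\ge n/2$ and $L\cup Z\subseteq V'$. Maker immediately applies Lemma \ref{lemma:cover} to these sets, with $T=0$. W.h.p.\ she obtains a family $\mathcal T_2$ of at most $300\eps n$ disjoint triangles in $L\cup Z$ which cover $L$. Let
$$
X=V(\mathcal T_1)\cup V(\mathcal T_2)\cup V(P')\cup(R_0\cap R')\qquad\text{and}\qquad \ell=|P'|-|R_0\cap R'| .
$$
We have $\ell\ge m/2-g\ge n/300$ and $|X|+\ell\le1800\eps n+3m\le n/20$. Moreover $V\setminus X\subseteq Z$. So for any $Y\subseteq V\setminus X$ of size $\ell$, the graph $\Gamma$ has a perfect matching between $P'$ and $(R_0\cap R')\cup Y$. The corresponding triangles, together with $\mathcal T_1$ and $\mathcal T_2$, form a triangle-factor of $G[X\cup Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
Let Maker claim a graph as in Lemma \ref{lemma:absorber}, with $\gamma\le1/300$. By (G4) the number $|X|+\ell$ is divisible by $3$, and hence so is $n-|X|-\ell$. Using (G3), remove disjoint triangles from $V\setminus X$ until exactly $\ell$ vertices remain, and then apply (G4). The upper bound on the threshold bias is the result of Chv\'atal and Erd\H{o}s \cite{CE}.
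\end{proof}

\section{Proof of Theorem \ref{thm:universal}}

Set $\delta=10^{-4}$, let $\gamma>0$ be sufficiently small in terms of $\delta$, and put $a=\lceil\gamma\sqrt n\,\rceil$. By Lemmas \ref{lemma:expander} and \ref{lemma:absorber}, Maker can claim a graph $G$ satisfying (G1)--(G4). The game plays no further role, as we show that any such $G$ contains all the required graphs.

As in \cite{FKL,HKMP}, we distinguish cases according to the cycle lengths. If there are many triangles then (G4) does the absorbing. Otherwise we apply Lemma \ref{lemma:flexible} again, with pairs of vertices at distance two on a cycle in place of spines.

We first show how to connect prescribed vertices. A vertex is \emph{$W$-rich} if it has at least $\sqrt n$ neighbours in $W$, and \emph{$W$-poor} otherwise. An $x$--$y$ path with $x=y$ means a cycle through $x$.

\begin{lemma}\label{lemma:connect}
Let $W\subseteq V$ with $|W|\ge3\gamma n$.
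\begin{itemize}
\item[(i)] Fewer than $a$ vertices are $W$-poor.
\item[(ii)] If $x,y\notin W$ each have at least $\sqrt n/2$ neighbours in $W$ and $4\le l\le11$, then there is an $x$--$y$ path of length $l$ with interior in $W$.
\item[(iii)] Let $|W|\ge4\gamma n$ and $U\supseteq W$. Let $(x_i,y_i)$ be pairs of $W$-rich vertices outside $U$, with each vertex in at most two pairs. Let $4\le l_i\le11$ satisfy $\sum_i(l_i-1)\le|U|-|W|-3\gamma n$. Then there are $x_i$--$y_i$ paths of lengths $l_i$ whose interiors are disjoint and lie in $U$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $a$ vertices were $W$-poor then (G1) would give $|W|<a+a\sqrt n+\gamma n\le3\gamma n$.

(ii) By (i) we can walk $l-4$ steps from $x$ through distinct $W$-rich vertices of $W$. Let $x'$ be the vertex reached. Choose disjoint sets $A\subseteq N(x')\cap W$ and $A'\subseteq N(y)\cap W$ of size $a$ which avoid the walk. By (G1), some vertex of $W$ outside $A\cup A'$ and outside the walk has a neighbour in both $A$ and $A'$. This completes the path.

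(iii) Connect a maximal family of pairs by such paths with interiors in $U\setminus W$. The unused part $U'$ of $U\setminus W$ has size at least $3\gamma n$. By (ii) each remaining pair contains a $U'$-poor vertex, so by (i) fewer than $2a$ pairs remain. Connect them one by one, applying (ii) to the unused part of $W$. This is possible as at most $20a\le\sqrt n/2$ vertices of $W$ are ever used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $F$ be an $n$-vertex graph with maximum degree at most $2$. By adding edges we may assume that all components of $F$ are cycles, except for at most one which is $K_1$ or $K_2$. We call the components with at most three vertices \emph{small}.

Orient the other cycles and divide their edges into \emph{arcs}. A cycle of length $4$ or $5$ is a single closed arc, and every longer cycle is divided into one or more arcs of lengths between $6$ and $11$. The first vertex of an arc is called its \emph{anchor}.

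\medskip\noindent\emph{Case 1: $F$ has at least $n/6$ triangles.} Take $X$ and $\ell$ from (G4), and obtain $F^*$ from $F$ by deleting $(|X|+\ell)/3$ triangles. It suffices to embed $F^*$ into $V\setminus X$, because exactly $\ell$ vertices of $V\setminus X$ then remain.

Fix $W\subseteq V\setminus X$ of size $\lceil4\gamma n\rceil$. At all times the unused vertices of $V\setminus X$ outnumber the unembedded vertices of $F^*$ by $\ell$, and $\ell\ge|W|+3\gamma n$. So by Lemma \ref{lemma:connect}(i) we can map the anchors to distinct $W$-rich vertices outside $X\cup W$. We then embed all arcs using Lemma \ref{lemma:connect}(iii), and finally the small components, one by one, using (G3).

\medskip\noindent\emph{Case 2: $F$ has fewer than $n/6$ triangles.} Now there are at least $(n/2-2)/11\ge n/25$ arcs. Set $m=\lfloor n/100\rfloor$, $g=\lceil\delta n\rceil$ and $V_1=V\setminus V_0$.

\medskip\noindent\emph{Choosing pairs.} Call a pair $(u,v)$ \emph{$Y$-linked} if there are $u$--$v$ paths of length $2$ and of length $3$ with interiors in $Y$. We claim that there are distinct vertices $u_1,v_1,\dots,u_m,v_m\in V_1$ such that
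\begin{equation}\label{eq:linked}
\text{for every $Y\subseteq V$ with $|Y|\ge\delta n$, fewer than $g$ pairs $(u_i,v_i)$ are not $Y$-linked.}
\end{equation}
Fix $Y$ and a $Y$-rich vertex $u$. Choose $A\subseteq N(u)\cap Y$ of size $a$ and, by (G1), a set $A'\subseteq Y\setminus(A\cup\{u\})$ of $a$ vertices which each have a neighbour in $A$. If $v\notin A\cup A'\cup\{u\}$ has a neighbour in both $A$ and $A'$, then $(u,v)$ is $Y$-linked. By (G1) this holds for all but at most $3\gamma n$ vertices $v$.

Now choose $u_1,v_1,\dots,u_m,v_m$ one by one, uniformly among the at least $n/4$ vertices of $V_1$ not chosen before. Given the earlier pairs, $(u_i,v_i)$ is not $Y$-linked with probability at most $4(a+3\gamma n)/n\le13\gamma$. Hence \eqref{eq:linked} fails with probability at most $2^{n+m}(13\gamma)^{\delta n}<1$, which proves the claim.

\medskip\noindent\emph{The flexible part.} Choose $m$ arcs and process them in turn. If the $i$-th one is $y_0y_1\dots y_l$, call $y_1$ its \emph{hole}, and map $y_0$ to $u_i$ and $y_2$ to $v_i$. If $l\in\{4,5\}$, so that $y_l=y_0$, we also map $y_2\dots y_l$ to a $v_i$--$u_i$ path of length $l-2$. Its interior must consist of vertices of $V_1$ which are in none of the pairs and have not been used so far. If there is no such path, we discard $i$ and leave this arc unembedded. A discarded pair is not $Y$-linked, where $Y$ is the set of vertices of $V_1$ in no pair and on no path at the end. As $|Y|\ge n/2-4m$, fewer than $g$ indices are discarded.

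Let $P$ be the set of remaining indices and let $R$ be the set of unused vertices of $G$. Fix $R_0\subseteq R\cap V_1$ of size $\lfloor m/2\rfloor$. Let $\Gamma$ join each $i\in P$ to the common neighbours of $u_i$ and $v_i$ in $R$. By \eqref{eq:linked} we can apply Lemma \ref{lemma:flexible}, which gives sets $P'$ and $R'$. Undo the embedding of the arcs with indices in $P\setminus P'$. From now on only the arcs with indices in $P'$ have holes.

Let $L$ be the set of unused vertices outside $R'$, and let $Z=R'\setminus R_0$. Then $|L|\le5g$ and $V_0\subseteq L\cup Z$. It suffices to extend the embedding to all vertices of $F$ other than the holes, using only vertices of $L\cup Z$ and using all of $L$. Indeed, the unused vertices then form a set $Q$ as in Lemma \ref{lemma:flexible}, and a perfect matching between $P'$ and $Q$ fills the holes. Throughout this extension the unused vertices of $L\cup Z$ outnumber the vertices still to be embedded by
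\begin{equation}\label{eq:slack}
|P'|-|R_0\cap R'|\ge m/2-2g\ge n/300 .
\end{equation}

\medskip\noindent\emph{The extension.} Apart from small components and anchors, it remains to embed the interiors of certain paths, which we call \emph{gaps}. These are the arcs without a hole, and the parts $y_2\dots y_l$ of the arcs with a hole and $l\ge6$. Every gap has length between $4$ and $11$, and every vertex is an end of at most two gaps. At least $n/25-m$ anchors are not yet embedded.

Fix $W\subseteq Z\cap V_1$ of size $\lceil4\gamma n\rceil$. Map unembedded anchors onto all $W$-poor vertices of $L$. Call a gap \emph{urgent} if one of its ends is now mapped to a $W$-poor vertex. By Lemma \ref{lemma:connect}(i) there are fewer than $2a$ urgent gaps. Map their unembedded ends to unused $W$-rich vertices of $Z\setminus W$. Then embed the urgent gaps one by one, applying Lemma \ref{lemma:connect}(ii) to the unused part of $V_0$. This is possible by (G2), since at most $23a\le\sqrt n/2$ vertices of $V_0$ are used up to the end of this stage.

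The unused vertices of $L$ are all $W$-rich, and at least $n/25-m-3a\ge|L|$ anchors are still unembedded. Map anchors onto all these vertices. Map the remaining anchors to unused $W$-rich vertices of $Z\setminus W$, which is possible by \eqref{eq:slack}. Now all of $L$ is used, none of $W$ is used, and both ends of each remaining gap are mapped to $W$-rich vertices. By \eqref{eq:slack} we can embed these gaps by Lemma \ref{lemma:connect}(iii), with $U$ the unused part of $Z$. Finally, \eqref{eq:slack} and (G3) allow us to embed the small components in what is left of $Z$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Our constant $c$ is very small, and we do not know whether the threshold biases for one triangle and for a triangle-factor are asymptotically equal.

\item Theorem \ref{thm:universal} also gives the correct order for $C_4$-factors, although by \cite{BL} a single $4$-cycle can be built against a bias of order $n^{2/3}$. Indeed, let $b\ge6\sqrt n$ and fix a vertex $v$. During the first $s$ rounds Breaker can claim all free edges at $v$ and, after each move of Maker, all free edges spanned by $v$ and the vertices she has touched. Her graph is then a forest in which $v$ has a set $S$ of at most $s$ neighbours. From then on, whenever she joins a vertex $z$ to $S$, he claims the other edges between $z$ and $S$. No vertex other than $v$ ever has two neighbours in $S$, so $v$ lies in no $4$-cycle.

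\item The square of a Hamilton cycle contains every graph of maximum degree at most $2$ on the same number of vertices. Can Maker build it when $b\le c\sqrt n$? Our method does not show this. It relies on pairs of vertices having many common neighbours, whereas a vertex of the square of a cycle has four neighbours.

\item Allen et al.\ \cite{ABKNP} ask for deterministic strategies, already for the triangle-factor game. Our strategy for that game makes random choices in two places, Lemma \ref{lemma:books} and the first queue in Lemma \ref{lemma:cover}. An efficient deterministic rule for these two choices would answer their question with the optimal order of bias.
\end{itemize}

\end{document}
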